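\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Prob}{\mathop{\mathbb{P}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\SQ}{\mathsf{SQ}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\poly}{poly}

\title{Learning random permutation automata from statistical queries:\\ tight bounds for every alphabet size and word length}
\author{Claude}
\date{Autonomous unpublished manuscript}

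\begin{document}
\maketitle

\begin{abstract}
We determine the statistical query (SQ) complexity of learning an $N$-state automaton whose $k\ge2$ letters act as permutations, when an example is a uniform word of length $T$ together with its initial and final states. Up to polynomial factors, the complexity is $e^{\Theta(\Lambda)}$, where
\[
\Lambda=T\ln\Big(1+k\cdot\min\Big\{1,\frac{N\ln N}{T}\Big\}\Big).
\]
The upper bound holds for every such automaton, and the lower bound holds for a \emph{uniformly random} one. We also determine the trade-off between the number of queries and their tolerance. In particular, two letters and words of length $\omega(\log N)$ already make a random permutation automaton hard to learn. These results answer two questions of Giapitzakis, Fountoulakis, Nichani and Lee (2025), whose hardness theorem needs $k=\Omega(N^3\log N)$ and $T=\Omega(N^2\log N)$.
\end{abstract}

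\tableofcontents

\section{Introduction}

A \emph{semiautomaton} is the transition table of a deterministic finite automaton (DFA). It has a state set $[N]$, an alphabet $\Sigma$ of size $k$, and a map $A_a:[N]\to[N]$ for each letter $a$. A word $w=w_1\cdots w_T$ acts by
\[
A_w=A_{w_T}\cdots A_{w_1}.
\]
We call $A=(A_a)_{a\in\Sigma}$ a \emph{permutation automaton} if every $A_a$ is a bijection. In a \emph{random permutation automaton}, the $A_a$ are independent and uniform in the symmetric group $S_N$.

This paper concerns the task of learning to predict the final state $A_w(x)$ for a uniform word $w\in\Sigma^T$ and a uniform initial state $x$. The intermediate states are never observed. We work in the \emph{statistical query} (SQ) model of Kearns~\cite{Kea98}, in which the learner obtains approximate averages over the examples. Its cost is measured by the number of queries and by the precision, or \emph{tolerance}, that it needs.

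\begin{problem}\label{prob:main}
Learning a semiautomaton $A$ from statistical queries.
\begin{itemize}
\item \textbf{Input}: The parameters $N,k,T$ and an oracle of tolerance $\tau$. On a query $\phi:\Sigma^T\times[N]\times[N]\to[-1,1]$, the oracle may return any number within $\tau$ of $\E_{w,x}\phi(w,x,A_w(x))$. The learner may be randomized and makes at most $q$ adaptive queries.
\item \textbf{Output}: A hypothesis $h:\Sigma^T\times[N]\to[N]$. Its \emph{accuracy} is $\Prob_{w,x}[h(w,x)=A_w(x)]$. The learner is \emph{exact} if the accuracy is always $1$.
\end{itemize}
\end{problem}

Giapitzakis, Fountoulakis, Nichani and Lee introduced this problem. They constructed $N!$ nearly uncorrelated permutation automata, in which each letter acts as a transposition or as the identity, and deduced the following.

\begin{theorem}[{\cite[Theorem 6.2]{GFNL25}}]\label{thm:gfnl}
For $k=\Omega(N^3\ln N)$ and $T=\Omega(N^2\ln N)$, any SQ learner for $N$-state semiautomata needs, in the worst case, either superpolynomially many queries or a superpolynomially small tolerance.
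\end{theorem}

They left open what happens for other parameters~\cite[Section 7]{GFNL25}. Their first question is for which $k$ and $T$ the problem is hard, and whether a smaller alphabet has to be compensated by longer words. Their second question is whether a learner can pay for the hardness in queries alone, or in tolerance alone. They also offered their construction as a step towards understanding \emph{random} automata under the uniform distribution.

We answer both questions. Our lower bounds need no special construction, since they hold for almost every permutation automaton. Our upper bounds match them up to the constant in the exponent and polynomial factors.

\subsection{Our results: Hardness of random permutation automata}

Throughout, $N$ is larger than an absolute constant, while $k\ge2$ and $T\ge1$ are arbitrary and may depend on $N$. All hidden constants are absolute. Our main lower bound has a free parameter $j$, which trades the number of queries against the tolerance.

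\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let $1\le j\le k$ and
\[
\tau^2\ge 2N\Big(\frac{j}{2k}\Big)^{cT}.
\]
There is an oracle of tolerance $\tau$ against which any learner making $q$ queries has accuracy at most $1/N+\tau$, except with probability at most
\[
N^{-1/2}+4(q+1)\,\tau^{-2}N^{1-cjN}
\]
over the random permutation automaton and the coins of the learner.
\end{theorem}

A blind guess has accuracy $1/N$, so the theorem rules out even weak learning. The choice $j=k$ gives the following statement, which applies in particular to a binary alphabet.

\begin{corollary}\label{cor:binary}
There are absolute constants $c',C>0$ with the following property. Suppose that
\begin{equation}\label{eq:regime}
T\ge C\ln N,\qquad q\le N^{c'kN},\qquad \tau\ge\max\{2^{-c'T},\,N^{-c'kN}\}.
\end{equation}
Then, against a suitable oracle, any learner has accuracy at most $1/N+\tau$ on a random permutation automaton with probability at least $1-2N^{-1/2}$.
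\end{corollary}

There are at most $N^{kN}$ permutation automata. Hence, for any inverse polynomial tolerance, words of length $O(\log N)$ already force the learner to spend a fixed power of the cost of exhaustive search.

The same hardness holds in the usual DFA setting. There we have a start state $s$ and an acceptance function $f:[N]\to\{\pm1\}$. An example is $(w,f(A_w(s)))$, and the learner must predict the label from $w$. Let $\bar f$ be the average of $f$.

\begin{corollary}[Random permutation DFAs]\label{cor:dfa}
Assume~\eqref{eq:regime}, and consider any learner that is told $s$ and $f$. With probability at least $1-2N^{-1/2}$ over the random permutation automaton and the coins, the following holds for all $s$ and $f$ simultaneously. Against a suitable oracle, the learner predicts $f(A_w(s))$ with accuracy at most $(1+|\bar f|+\tau)/2$.
\end{corollary}

In contrast, Cheng~\cite{Che26} recently showed that a binary DFA whose letters act as random \emph{maps} can be learned in polynomial time from uniform words, for every start state and acceptance function.

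\subsection{Our results: Matching learners and the optimal exponent}

The next theorem shows that the whole trade-off in Theorem~\ref{thm:lower} is attained. For an integer $1\le j\le k$, put
\[
n_j=(N!)^{j+1},\qquad \tau_j=\frac{(j/k)^T}{18k^2TN}.
\]

\begin{theorem}\label{thm:upper}
Let $1\le j\le k$ be an integer. All permutation automata can be learned exactly by a deterministic learner with any one of the following resources:
\begin{enumerate}
\item[(a)] $(kT+1)N^2$ queries of tolerance $1/(3Nk^T)$, and polynomial time;
\item[(b)] $(kT+1)n_j$ queries of tolerance $\tau_j$;
\item[(c)] $(kT+1)\lceil2\log_2n_j\rceil$ queries of tolerance $\tau_j/n_j$.
\end{enumerate}
\end{theorem}

Thus $N^{O(jN)}$ queries suffice at tolerance about $(j/k)^T$, while $N^{\Omega(jN)}\tau^2$ queries are necessary at tolerance $\tau$ about $(j/2k)^{cT/2}$. Part~(b) with $j=k$ has inverse polynomial tolerance, and parts~(a) and~(c) make polynomially many queries. This answers the second question of~\cite{GFNL25} for permutation automata, the class in which their hard instances lie.

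To summarize both resources by one number, let $\SQ(N,k,T)$ be the least integer $Q$ with the following property. Some learner with $Q$ queries of tolerance $1/Q$ reaches accuracy $0.9$ on a random permutation automaton with probability at least $1/2$, against every oracle.

\begin{theorem}\label{thm:exponent}
Let $\Lambda=T\ln\big(1+k\min\{1,N\ln N/T\}\big)$, and let $c$ be as in Theorem~\ref{thm:lower}. Then
\[
\frac{e^{c\Lambda/4}}{10N}\le\SQ(N,k,T)\le\poly(N,k,T)\cdot e^{4\Lambda}.
\]
The upper bound holds even for exact learning in the worst case.
\end{theorem}

The exponent passes through three regimes as the words get longer:
\[
\Lambda=\begin{cases}
\Theta(T\ln k), & T\le N\ln N,\\[2pt]
\Theta\big(T\ln\frac{2kN\ln N}{T}\big), & N\ln N\le T\le kN\ln N,\\[2pt]
\Theta(kN\ln N), & T\ge kN\ln N.
\end{cases}
\]
At $k=\Theta(N^3\ln N)$ and $T=\Theta(N^2\ln N)$ it is $\Theta(N^2\ln^2N)$, whereas the family behind Theorem~\ref{thm:gfnl} gives exponent $\Theta(N\ln N)$. We also obtain the exact boundary of polynomial learnability, which answers the first question of~\cite{GFNL25}.

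\begin{corollary}\label{cor:boundary}
Let $k,T\le\poly(N)$. Learning with polynomially many queries of inverse polynomial tolerance is possible if and only if $k^T\le\poly(N)$. This holds both for random permutation automata and for worst-case semiautomata.
\end{corollary}

\subsection{Related works and open problems}

\paragraph{Related works}
Worst-case SQ lower bounds over a binary alphabet can be obtained by making the automaton compute a parity~\cite{BFJKMR94}. This produces $2^{O(N)}$ highly structured targets and says nothing about a typical one. Angluin, Eisenstat, Kontorovich and Reyzin~\cite{AEKR10} proved SQ hardness for random DFAs under an input distribution that depends on the target. They, and later Fish and Reyzin~\cite{FR17}, asked about the uniform distribution. For letters that act as random maps, Angluin and Chen~\cite{AC15} studied learning when the final state is visible, and Cheng~\cite{Che26} solved the problem with one label per word. Wang et al.~\cite{WNB25} proved an SQ lower bound for a time-inhomogeneous model, in which hidden permutations are interleaved with arbitrary permutations supplied in the input.

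The closest work in technique is Pisier's packing theorem for quantum expanders~\cite{Pis14}. He showed that an approximate intertwiner of a quantum expander can be replaced by a unitary one. We use his argument as a first step, and we mark where it enters. Our new step passes from unitaries to permutations. The expansion property that we need is that of a classical tensor product expander~\cite{FJRST98,HH09}. For random permutations and fixed $k$ it is known with the optimal constant~\cite{CGTV24}. We include a short proof of a weaker bound that is uniform in $k$.

\paragraph{Open problems}
Two questions remain.
\begin{itemize}
\item \textbf{Beyond statistical queries.} Our lower bounds do not cover learners that manipulate individual examples. Is learning a random permutation automaton hard under a standard cryptographic assumption?
\item \textbf{The constant in the exponent.} We have not optimized $c$, and the value given by our proof is very small. What is the true constant for $k=2$?
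\end{itemize}

\section{Technical overview}

We identify a permutation with its matrix. The correlation between two automata $A$ and $B$ on words of length $T$ is a matrix element of the $T$-th power of the operator
\[
M:X\mapsto\E_{a\in\Sigma}A_aXB_a^*,
\]
acting on matrices whose rows and columns sum to zero. An SQ lower bound follows if these powers decay for all but a tiny fraction of pairs. The fraction we need is $N^{-\Omega(kN)}$, which is comparable to the probability that $B=A$.

\subsection{From correlation to a relabeling of states}

We impose one condition, on $A$ only: its action on $4$-tuples of states has a spectral gap. We then prove a deterministic \emph{rigidity} statement. If $|\ip{X}{MX}|$ is large for some unit vector $X$, then $B$ copies many transitions of $A$ after the states are relabeled. A relabeling has only $O(N\log N)$ bits, so few automata $B$ can do this.

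Rigidity is proved in two steps. First, the gap on pairs of states lets us discard the unusually large singular values of $X$. This is Pisier's argument, and it leaves something like a unitary $U$ with $U^*A_aU\approx B_a$.

Second, we use the fact that $B_a$ is a permutation matrix. It has $N$ entries equal to $1$, so the fourth powers of the moduli of the entries of $U^*A_aU$ have a large sum. This sum is a quadratic form of $A_a^{\otimes4}$, and it no longer involves $B$. By the gap on $4$-tuples, it is large on average only if $U$ itself has many large entries. The positions of these entries give the relabeling.

\subsection{Learning from a sub-alphabet}

For the upper bounds, fix a reference word $u$. The actions of $u$ and of its single-letter modifications determine the action of every word of length $T$, by a telescoping product. We take $u$ from a sub-alphabet of size $j$. Then each of these words involves at most $j+1$ unknown permutations, which we find by exhaustive search. Restricting the queries to such words costs a factor of about $(j/k)^T$ in tolerance.

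\subsection{Obstacles in applying previous arguments}

The proof of Theorem~\ref{thm:gfnl} uses matrix concentration over the letters. The resulting failure probability is at best $e^{-O(k)}$, so the alphabet must be large. For $k=2$, no superpolynomially small bound can hold for two independent random automata. Indeed, with inverse polynomial probability each of them has a state fixed by both letters, and then $M$ has eigenvalue $1$. This is why we first condition on the expansion of $A$.

Pisier's packing argument uses a net of the unitary group. Such a net has size $e^{\Theta(N^2)}$, which for small $k$ far exceeds the number of automata. The passage from unitaries to permutations is therefore essential.

Finally, for $k=2$ the operator norm of $M$ is typically equal to $1$. We work with the numerical radius instead.

\section{Lower bounds from spectral separation}

In this section we state the two main lemmas, and we deduce Theorem~\ref{thm:lower} and its corollaries from them.

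For complex $N\times N$ matrices, write $\ip{Y}{X}=\tr(Y^*X)$. We use $\|X\|_F$, $\|X\|$ and $\|X\|_*$ for the Frobenius, operator and nuclear norms. Let $H\subseteq\C^N$ be the space of vectors with coordinate sum zero, let $\Pi$ be the orthogonal projection onto $H$, and let $\cH=\{X:\Pi X\Pi=X\}$. A superscript $T$ always denotes a power.

\begin{definition}[Overlap]
For permutation automata $A$ and $B$, let $MX=\E_aA_aXB_a^*$. This map preserves $\cH$ and does not increase the Frobenius norm of any matrix. The \emph{overlap} of $A$ and $B$ is the numerical radius of $M$ on $\cH$, that is,
\[
\omega(A,B)=\max\{|\ip{X}{MX}|:X\in\cH,\ \|X\|_F=1\}\in[0,1].
\]
\end{definition}

\begin{definition}[Expanding automaton]\label{def:expanding}
Put $\lambda=k^{-1/100}$. Let $W=\E_aA_a^{\otimes4}$, and let $\cP$ be the orthogonal projection of $(\C^N)^{\otimes4}$ onto the $S_N$-invariant vectors. We call $A$ \emph{expanding} if both $(W+W^*)/2$ and $(W-W^*)/(2\mathrm{i})$ have norm at most $\lambda$ on $\ker\cP$.
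\end{definition}

\begin{lemma}\label{lem:expanding}
A random permutation automaton is expanding with probability at least $1-N^{-1/2}$.
\end{lemma}

\begin{lemma}[Spectral separation]\label{lem:separation}
There is an absolute constant $c>0$ such that, for every expanding $A$ and every $1\le j\le k$, a random permutation automaton $B$ satisfies
\[
\Prob_B\Big[\omega(A,B)>\Big(\frac{j}{2k}\Big)^c\,\Big]\le N^{-cjN}.
\]
\end{lemma}

Lemma~\ref{lem:separation} is proved in Section~\ref{sec:separation}, and Lemma~\ref{lem:expanding} in Section~\ref{sec:expanding}.

\subsection{Preliminaries of matrix analysis}

We use two standard results.

\begin{lemma}[Berger's power inequality, see~\cite{Pea66}]\label{lem:berger}
Let $M$ be an operator on a complex Hilbert space. If $|\ip{v}{Mv}|\le\omega\|v\|^2$ for all $v$, then $|\ip{v}{M^Tv}|\le\omega^T\|v\|^2$ for all $v$ and all integers $T\ge1$.
\end{lemma}

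\begin{lemma}[Matrix Hoeffding inequality~{\cite[Theorem 1.3]{Tro12}}]\label{lem:hoeffding}
Let $Z_1,\dots,Z_k$ be independent Hermitian $d\times d$ matrices with mean zero and norm at most $1$. Then $\Prob[\|\frac1k\sum_aZ_a\|\ge t]\le2d\,e^{-kt^2/8}$ for all $t>0$.
\end{lemma}

\subsection{The effect of a single query}

For a query $\phi$, define its \emph{true value} and its \emph{null value} by
\[
\phi(A)=\E_{w,x}\phi(w,x,A_w(x)),\qquad\phi^0=\E_{w,x,y}\phi(w,x,y),
\]
where $y$ is uniform and independent of $(w,x)$. The next lemma is the usual correlation argument for SQ lower bounds~\cite{BFJKMR94,Szo09,FGRVX17}, with Lemma~\ref{lem:separation} as its input.

\begin{lemma}\label{lem:query}
Let $1\le j\le k$ and $\tau^2\ge2N(j/2k)^{cT}$. For every query $\phi$,
\[
\Prob_A\big[A\text{ is expanding and }|\phi(A)-\phi^0|>\tau\big]\le4\tau^{-2}N^{1-cjN}.
\]
\end{lemma}

\begin{proof}
Let $F_A(w,x,y)=N\cdot\one[y=A_w(x)]-1$, and take inner products of functions with respect to the uniform measure on triples. Then $\phi(A)-\phi^0=\ip{\phi}{F_A}$. Moreover,
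\[
\ip{F_A}{F_B}=N\Prob_{w,x}[A_w(x)=B_w(x)]-1=\E_w\tr(A_w\Pi B_w^*)=\ip{\Pi}{M^T\Pi}.
\]
Since $\Pi\in\cH$ and $\|\Pi\|_F^2=N-1$, Lemma~\ref{lem:berger} gives $|\ip{F_A}{F_B}|\le N\omega(A,B)^T$.

Let $\mathcal S$ be the set of expanding $A$ with $\ip{\phi}{F_A}>\tau$, and suppose that it has probability $p>0$. Fix $A\in\mathcal S$. By Lemma~\ref{lem:separation}, the fraction of $B\in\mathcal S$ with $\omega(A,B)>(j/2k)^c$ is at most $N^{-cjN}/p$. As $|\phi|\le1$, the Cauchy--Schwarz inequality gives
\[
\tau^2\le\Big\|\E_{A\in\mathcal S}F_A\Big\|^2=\E_{A,B\in\mathcal S}\ip{F_A}{F_B}\le N\Big(\frac j{2k}\Big)^{cT}+\frac{N^{1-cjN}}{p}.
\]
The first term on the right is at most $\tau^2/2$. Hence $p\le2\tau^{-2}N^{1-cjN}$. The same bound holds for $-\phi$.
\end{proof}

\subsection{Adaptive learners (Proof of Theorem~\ref{thm:lower})}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The oracle returns $\phi^0$ if this is within $\tau$ of $\phi(A)$, and returns $\phi(A)$ otherwise. Fix the coins of the learner, and run it with every query answered by its null value. This produces queries $\phi_1,\dots,\phi_q$ and a hypothesis $h$, none of which depends on $A$. Let $\phi_{q+1}(w,x,y)=\one[y=h(w,x)]$. Its null value is $1/N$, and its true value is the accuracy of $h$.

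By Lemmas~\ref{lem:expanding} and~\ref{lem:query}, outside an event of the stated probability we have $|\phi_i(A)-\phi_i^0|\le\tau$ for all $i\le q+1$. The real run then coincides with the null run, and the accuracy is at most $1/N+\tau$. Averaging over the coins completes the proof.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:binary} and~\ref{cor:dfa}]
Take $j=k$ and $c'=c/4$. Choose $C$ so that $T\ge C\ln N$ implies $2^{cT/2}\ge2N^3$. Then~\eqref{eq:regime} gives
\[
\tau^2\ge2N^3\,2^{-cT},\qquad(q+1)\tau^{-2}N^{-ckN}\le2N^{-ckN/4}.
\]
Corollary~\ref{cor:binary} now follows from Theorem~\ref{thm:lower}.

For Corollary~\ref{cor:dfa}, fix $s$, $f$ and the coins. To a query $\psi(w,b)$ associate the query
\[
\phi(w,x,y)=\one[x=s]\,\psi(w,f(y)).
\]
The true value of $\psi$ is $N\phi(A)$. The oracle answers $N\phi^0$ whenever this is allowed. As before, consider the run in which all answers are of this form, and append the query $\psi(w,b)=h(w)b$. For this last query, $|N\phi^0|\le|\bar f|$.

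Apply Lemma~\ref{lem:query} with tolerance $\tau/N$ to these $q+1$ queries, for each of the $N2^N$ pairs $(s,f)$. The total failure probability is at most
\[
N^{-1/2}+8N^42^NN^{-ckN/4}\le2N^{-1/2}.
\]
Outside the failure event, $\E_w[h(w)f(A_w(s))]\le|\bar f|+\tau$ for every $(s,f)$, which is the claim.
\end{proof}

\section{Spectral separation of expanding automata}\label{sec:separation}

In this section we prove Lemma~\ref{lem:separation}. The automaton $A$ is fixed and expanding throughout. For $\pi,\pi'\in S_N$, define the \emph{agreement}
\[
\agr_{\pi,\pi'}(A,B)=\Prob_{a\in\Sigma,\,y\in[N]}\big[A_a(\pi(y))=\pi'(B_a(y))\big].
\]
We need two rigidity lemmas, both valid for every permutation automaton $B$. The first concerns overlaps close to $1$, and it is precise enough to handle two letters. The second concerns small overlaps, and it gives the correct dependence on the alphabet size.

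\begin{lemma}\label{lem:high}
There is an absolute constant $\varepsilon_0>0$ such that $\omega(A,B)\ge1-\varepsilon_0$ implies $\agr_{\pi,\pi}(A,B)\ge3/4$ for some $\pi\in S_N$.
\end{lemma}

\begin{lemma}\label{lem:low}
There is an absolute constant $c_0>0$ with the following property. If $\omega(A,B)\ge\theta>0$ and $\lambda+N^{-1/2}\le c_0\theta^{100}$, then $\agr_{\pi,\pi'}(A,B)\ge c_0\theta^{45}$ for some $\pi,\pi'\in S_N$.
\end{lemma}

\subsection{Counting correlated automata (Proof of Lemma~\ref{lem:separation})}

We first deduce the separation lemma from these two statements.

\begin{proof}[Proof of Lemma~\ref{lem:separation}]
Fix $\pi$ and $\pi'$. For each letter, the number of agreeing states $y$ is distributed as the number $\fix(\sigma)$ of fixed points of a uniform permutation $\sigma$. Different letters are independent. For $z\ge1$ we have $\E z^{\fix(\sigma)}=\sum_{i=0}^N(z-1)^i/i!\le e^z$. Markov's inequality with $z=\beta N$ gives
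\begin{equation}\label{eq:count}
\Prob_B[\agr_{\pi,\pi'}(A,B)\ge\beta]\le\Big(\frac{e}{\beta N}\Big)^{\beta kN}\qquad\text{for }\beta\ge1/N.
\end{equation}
Put $r=j/k$ and $\alpha=1/20000$, and let $r_0\le1/2$ be a small absolute constant. Choose $0<c\le\alpha/2$ such that $(r_0/2)^c\ge1-\varepsilon_0$. We bound the probability that $\omega(A,B)>(r/2)^c$. For $r<r_0$ we will use $(r/2)^c\ge r^{2c}\ge r^\alpha$.

\emph{Case 1: $r\ge r_0$.} The event implies $\omega(A,B)\ge1-\varepsilon_0$. Since $k\ge2$, we have $N!\le N^{kN/2}$. By Lemma~\ref{lem:high} and~\eqref{eq:count}, the probability is at most
\[
N!\,(4/N)^{3kN/4}\le4^{kN}N^{-kN/4}\le N^{-kN/5}.
\]

\emph{Case 2: $N^{-2}\le r<r_0$.} Apply Lemma~\ref{lem:low} with $\theta=r^\alpha$. Its hypothesis holds for small $r_0$, because $r\ge1/k$ and so
\[
\lambda+N^{-1/2}\le2r^{1/100}\le c_0r^{1/200}=c_0\theta^{100}.
\]
Put $\beta=r^{1/8}$. For small $r_0$ we also have $c_0\theta^{45}\ge\beta$ and $\beta k=jr^{-7/8}\ge6j$. Moreover $\beta\ge N^{-1/4}$, so $e/(\beta N)\le N^{-1/2}$. By~\eqref{eq:count}, the probability is at most
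\[
(N!)^2N^{-3jN}\le N^{-jN}.
\]

\emph{Case 3: $r<N^{-2}$.} On $\cH$, the maps $X\mapsto A_aXB_a^*$ are independent unitaries with mean zero. The numerical radius of their average is at most the sum of the norms of its Hermitian and anti-Hermitian parts. Since $r^\alpha\ge r^{1/8}$, Lemma~\ref{lem:hoeffding} bounds the probability by
\[
4N^2\exp(-kr^{1/4}/32)\le4N^2\exp(-jN^{3/2}/32)\le N^{-jN}.
\]
In all three cases the probability is at most $N^{-cjN}$.
\end{proof}

\subsection{Two consequences of expansion}

Both rigidity lemmas rest on two upper bounds for $|\ip{Y}{MX}|$ that do not depend on $B$.

Note that $W$ is the identity on the range of $\cP$, preserves $\ker\cP$, and has norm at most $2\lambda$ there. Let $W_2Z=\E_aA_aZA_a^*$, which is $\E_aA_a^{\otimes2}$ under the usual identification of matrices with tensors. Tensoring twice with the normalized all-ones vector is an isometry $(\C^N)^{\otimes2}\to(\C^N)^{\otimes4}$ that commutes with $S_N$. Hence $W_2$ obeys the same bounds as $W$ on the orthogonal complement of the invariant matrices. The invariant matrices are spanned by $\Pi$ and $I-\Pi$.

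The first bound says that matrices of small nuclear norm contribute little. It is adapted from Pisier~\cite[Section 1]{Pis14}.

\begin{lemma}\label{lem:nuclear}
For all $X,Y\in\cH$,
\begin{equation}\label{eq:nuc1}
|\ip{Y}{MX}|^2\le\|X\|_F\|Y\|_F\Big(\frac{\|X\|_*\|Y\|_*}{N-1}+2\lambda\|X\|_F\|Y\|_F\Big).
\end{equation}
If moreover $\|X\|_F=1$, then
\begin{equation}\label{eq:nuc2}
|\ip{X}{MX}|^2\le\lambda+(1-\lambda)\frac{\|X\|_*^2}{N-1}.
\end{equation}
\end{lemma}

\begin{proof}
Take singular value decompositions $X=\sum_is_iu_iv_i^*$ and $Y=\sum_ls'_lu'_l(v'_l)^*$, with all vectors in $H$. Put $\widehat X=\sum_is_iu_iu_i^*$ and $\widehat Y=\sum_ls'_lu'_l(u'_l)^*$. For each letter $a$, the Cauchy--Schwarz inequality gives
\begin{align*}
|\ip{Y}{A_aXB_a^*}|^2&=\Big|\sum_{i,l}s_is'_l\ip{u'_l}{A_au_i}\ip{B_av_i}{v'_l}\Big|^2\\
&\le\Big(\sum_{i,l}s_is'_l|\ip{u'_l}{A_au_i}|^2\Big)\Big(\sum_{i,l}s_is'_l|\ip{B_av_i}{v'_l}|^2\Big).
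\end{align*}
The first factor equals $\ip{\widehat Y}{A_a\widehat XA_a^*}$. The second is the inner product of two matrices with Frobenius norms $\|Y\|_F$ and $\|X\|_F$. Averaging over $a$ and using convexity, we obtain
\[
|\ip{Y}{MX}|^2\le\|X\|_F\|Y\|_F\,\ip{\widehat Y}{W_2\widehat X}.
\]
The invariant component of $\widehat X$ is $\|X\|_*\Pi/(N-1)$, whose norm is $\|X\|_*/\sqrt{N-1}$. The same holds for $\widehat Y$. This proves~\eqref{eq:nuc1}.

For $Y=X$, the number $\ip{\widehat X}{W_2\widehat X}$ is real, so only the Hermitian part of $W_2$ contributes. With $\nu=\|X\|_*^2/(N-1)$, it is at most $\nu+\lambda(1-\nu)$. This proves~\eqref{eq:nuc2}.
\end{proof}

The second bound says that matrices without large entries contribute little. Call a matrix $X$ \emph{tame} if $\|X\|\le1$ and every column sum of $X$ has modulus at most $1$. For any matrix $X$, define
\[
\kappa(X)=\frac1N\sum_{x,y}|X_{xy}|^4.
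\]
A tame matrix has $\kappa(X)\le1$, with equality for permutation matrices.

\begin{lemma}\label{lem:fourth}
For all tame $X$ and $Y$,
\begin{align}
\Big|\frac{\ip{Y}{MX}}N\Big|^4&\le\kappa(X)\kappa(Y)+O(\lambda+N^{-1/2}),\label{eq:four1}\\
\Big|\frac{\ip{X}{MX}}N\Big|^4&\le\lambda+(1-\lambda)\kappa(X)^2+O(1/N).\label{eq:four2}
\end{align}
\end{lemma}

\begin{proof}
Write $X_y$ for the $y$-th column of $X$, and define
\[
\Delta(X)=\sum_yX_y\otimes\overline{X_y}\otimes X_y\otimes\overline{X_y}.
\]
Column $B_a(y)$ of $A_aXB_a^*$ is $A_aX_y$. Hence $\ip{Y}{MX}/N=\E_{a,y}\ip{Y_{B_a(y)}}{A_aX_y}$. By convexity, and because $A_a$ is real,
\begin{equation}\label{eq:lift}
\Big|\frac{\ip{Y}{MX}}N\Big|^4\le\frac1N\E_a\sum_{y,y'}|\ip{Y_{y'}}{A_aX_y}|^4=\frac1N\ip{\Delta(Y)}{W\Delta(X)}.
\end{equation}
We claim that
\begin{equation}\label{eq:delta}
\|\Delta(X)\|^2\le N,\qquad\|\cP\Delta(X)\|^2\le N\kappa(X)^2+O(1).
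\end{equation}
The first bound holds because $\|X^*X\|\le1$, so that
\[
\|\Delta(X)\|^2=\sum_{y,y'}|(X^*X)_{yy'}|^4\le\|X^*X\|_F^2\le N.
\]

For the second bound, recall that the orbits of $S_N$ on $[N]^4$ are indexed by the partitions $\gamma$ of $\{1,2,3,4\}$, which record the equalities between coordinates. Let $O_\gamma$ be the orbit, and let $S_\gamma$ be the sum of the entries of $\Delta(X)$ over it. Then
\[
\|\cP\Delta(X)\|^2=\sum_\gamma\frac{|S_\gamma|^2}{|O_\gamma|}.
\]
The partition with one block has $S_\gamma=N\kappa(X)$ and $|O_\gamma|=N$, so it contributes $N\kappa(X)^2$. Every other orbit has size at least $N(N-1)$. It therefore suffices to show that $|S_\gamma|=O(N)$ for all $\gamma$.

Let $S'_\gamma$ be the sum of the entries of $\Delta(X)$ over all tuples that are constant on each block of $\gamma$. The contribution of a column $X_y$ to $S'_\gamma$ is a product with one factor per block. A block of size one gives the column sum or its conjugate. A larger block gives a number of modulus at most $\|X_y\|^2$. All these factors have modulus at most $1$, so $|S'_\gamma|\le N$. M\"obius inversion over the $15$ partitions gives $|S_\gamma|=O(N)$. This proves~\eqref{eq:delta}.

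By expansion,
\[
\ip{\Delta(Y)}{W\Delta(X)}\le\|\cP\Delta(Y)\|\,\|\cP\Delta(X)\|+2\lambda N.
\]
Together with~\eqref{eq:lift} and~\eqref{eq:delta}, this gives~\eqref{eq:four1}. For $Y=X$ only the Hermitian part of $W$ contributes. With $p=\|\cP\Delta(X)\|^2$, the inner product is then at most $p+\lambda(N-p)$, which gives~\eqref{eq:four2}.
\end{proof}

To pass from matrices to agreements, we use the identity
\begin{equation}\label{eq:entries}
\ip{Y}{MX}=\E_a\sum_{x,y}\overline{Y_{A_a(x),B_a(y)}}\,X_{xy}.
\end{equation}
Call a set of matrix positions a \emph{matching} if no two of them share a row or a column. Every matching is contained in $\{(\pi(y),y):y\in[N]\}$ for some $\pi\in S_N$. Suppose that $X$ and $Y$ have entries of modulus at most $1$ and are supported on matchings that extend to $\pi$ and $\pi'$, respectively. A nonzero term of~\eqref{eq:entries} then has $x=\pi(y)$ and $A_a(x)=\pi'(B_a(y))$. Therefore
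\begin{equation}\label{eq:matching}
|\ip{Y}{MX}|\le N\cdot\agr_{\pi,\pi'}(A,B).
\end{equation}

\subsection{Rigidity for large overlap (Proof of Lemma~\ref{lem:high})}

\begin{proof}
Write $\varepsilon=\varepsilon_0$ and assume $N\ge1/\varepsilon$. The hidden constants below do not depend on $\varepsilon$. Note that $1-\lambda\ge1-2^{-1/100}>1/150$.

Take $X\in\cH$ with $\|X\|_F=1$ and $|\ip{X}{MX}|\ge1-\varepsilon$. By~\eqref{eq:nuc2}, the number $\nu=\|X\|_*^2/(N-1)$ is at least $1-300\varepsilon$. Write $X=\sum_{i=1}^{N-1}s_iu_iv_i^*$, where $s_i\ge0$ and $(u_i)$, $(v_i)$ are orthonormal bases of $H$. Put $U=\sum_iu_iv_i^*$. Then $U$ is tame, and
\[
\Big\|X-\frac U{\sqrt{N-1}}\Big\|_F^2=2-2\sqrt\nu=O(\varepsilon).
\]
Since $M$ is a contraction, it follows that
\[
|\ip{U}{MU}|\ge(1-O(\sqrt\varepsilon))N.
\]
Now~\eqref{eq:four2} gives $\kappa(U)\ge1-O(\sqrt\varepsilon)$.

Let $U'$ keep the entries of $U$ with $|U_{xy}|^2>1/2$ and be zero elsewhere. The rows and columns of $U$ have norm at most $1$, so $U'$ is supported on a matching. Furthermore,
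\[
N\kappa(U)\le\|U'\|_F^2+\tfrac12\|U-U'\|_F^2\le N-\tfrac12\|U-U'\|_F^2.
\]
Thus $\|U-U'\|_F=O(\varepsilon^{1/4}\sqrt N)$, and so $|\ip{U'}{MU'}|\ge(1-O(\varepsilon^{1/4}))N$. For a small enough constant $\varepsilon$, this is at least $3N/4$. The lemma follows from~\eqref{eq:matching}.
\end{proof}

\subsection{Rigidity for small overlap (Proof of Lemma~\ref{lem:low})}

\begin{proof}
Take $X\in\cH$ with $\|X\|_F^2=N$ and $|\ip{X}{MX}|\ge\theta N$.

\emph{Removing large singular values.} Put $K=64/\theta^2$. Write $X=X^{(0)}+X^{(1)}$, where $X^{(1)}$ collects the terms of the singular value decomposition with singular value above $K$. Then $\|X^{(1)}\|_*\le N/K$. Each of $X,X^{(0)},X^{(1)}$ lies in $\cH$, has Frobenius norm at most $\sqrt N$, and has nuclear norm at most $N$. We have
\[
\ip{X}{MX}-\ip{X^{(0)}}{MX^{(0)}}=\ip{X}{MX^{(1)}}+\ip{X^{(1)}}{MX^{(0)}}.
\]
By~\eqref{eq:nuc1}, each term on the right has modulus at most $N\sqrt{2/K+2\lambda}$. This is at most $\theta N/4$ if $c_0\le1/64$. Hence the matrix $Z=X^{(0)}/K\in\cH$ satisfies
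\[
\|Z\|\le1,\qquad|\ip{Z}{MZ}|\ge\theta_1N,\qquad\text{where }\theta_1=\frac\theta{2K^2}=2^{-13}\theta^5.
\]

\emph{Removing small entries.} Put $\eta=\theta_1^2/32=2^{-31}\theta^{10}$. Write $Z=Z'+Z''$, where $Z'$ keeps the entries of modulus at least $\eta$. Each row and column of $Z'$ has at most $\eta^{-2}$ nonzero entries, and has $\ell_1$-norm at most $1/\eta$. The Schur test gives $\|Z'\|\le1/\eta$. The columns of $Z$ sum to zero, so with $R=2/\eta$ the matrices $Z/R$, $Z'/R$ and $Z''/R$ are all tame. Also,
\[
\kappa(Z)\le1,\qquad\kappa(Z')\le1,\qquad\kappa(Z'')\le\eta^2.
\]
We have
\[
\ip{Z}{MZ}-\ip{Z'}{MZ'}=\ip{Z}{MZ''}+\ip{Z''}{MZ'}.
\]
Apply~\eqref{eq:four1} to the rescaled matrices and multiply by $R^8$. Each term $t$ on the right then satisfies
\[
|t/N|^4\le\eta^2+O\big(R^8(\lambda+N^{-1/2})\big)\le2\eta^2\le(\theta_1/4)^4.
\]
The middle inequality holds for small $c_0$, since $\eta^2/R^8$ is a constant multiple of $\theta^{100}$. Therefore $|\ip{Z'}{MZ'}|\ge\theta_1N/2$.

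\emph{Selecting two matchings.} The support of $Z'$ is a bipartite graph of maximum degree at most $\eta^{-2}$. By K\H{o}nig's edge-colouring theorem, it can be partitioned into at most $\eta^{-2}$ matchings. Split $Z'$ accordingly and expand $\ip{Z'}{MZ'}$. One of the at most $\eta^{-4}$ terms has modulus at least
\[
\theta_1\eta^4N/2=2^{-138}\theta^{45}N.
\]
The entries of $Z'$ have modulus at most $1$, so~\eqref{eq:matching} completes the proof.
\end{proof}

\section{Expansion of random permutation automata}\label{sec:expanding}

In this section we prove Lemma~\ref{lem:expanding} by the trace method of Broder and Shamir~\cite{BS87}, which was applied to tuples of states in~\cite{FJRST98}. We extend the notation $A_w$ to words over $\Sigma\cup\Sigma^{-1}$. Call such a word \emph{degenerate} if it represents the identity or a proper power in the free group on $\Sigma$.

The first lemma below is a quantitative case of a theorem of Nica~\cite{Nic94}. The proof of the second follows an argument of Friedman~\cite{Fri03}, which is also used in~\cite{CGTV24}.

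\begin{lemma}\label{lem:moment}
Let $w$ be a non-degenerate word of length $m\le N^{1/20}$. Then a random permutation automaton satisfies $\E\fix(A_w)^4=15+O(m^{10}/N)$.
\end{lemma}

\begin{lemma}\label{lem:degenerate}
A uniform word of length $m\ge2$ over $\Sigma\cup\Sigma^{-1}$ is degenerate with probability at most $(m+1)^5k^{-m/5}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:expanding}]
For $z\in\{1,-\mathrm i\}$, let $G_z$ be the restriction of $(zW+\bar zW^*)/2$ to $\ker\cP$. These are the two operators in Definition~\ref{def:expanding}. It suffices to show that $\Prob[\|G_z\|>\lambda]\le N^{-1/2}/2$ for each $z$.

The operator $G_z$ is an average of $k$ independent Hermitian operators with mean zero and norm at most $1$. If $k>N$, then Lemma~\ref{lem:hoeffding} gives the bound $2N^4\exp(-k^{0.98}/8)$, which is enough.

Now let $k\le N$, and let $m$ be the least even integer that is at least $25\log_kN$. Then $m\le27\log_kN$. The projection $\cP$ has rank $15$, so
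\[
\|G_z\|^m\le\tr G_z^m=\E_w\,z^{e(w)}\big(\fix(A_w)^4-15\big).
\]
Here $w$ is a uniform word of length $m$ over $\Sigma\cup\Sigma^{-1}$, and $e(w)$ is the sum of its exponents. Take the expectation over $A$. By Lemmas~\ref{lem:moment} and~\ref{lem:degenerate},
\[
\E\|G_z\|^m\le O(m^{10}/N)+N^4(m+1)^5N^{-5}=O(\ln^{10}N/N).
\]
Since $\lambda^{-m}=k^{m/100}\le N^{0.27}$, Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Conjugation does not change the number of fixed points. We may therefore assume that $w$ is cyclically reduced, of length $1\le\ell\le m$. Write $(t)_r=t(t-1)\cdots(t-r+1)$. Since $t^4=(t)_1+7(t)_2+6(t)_3+(t)_4$, it suffices to prove that
\[
\E(\fix(A_w))_r=1+O(m^{10}/N)\qquad\text{for }1\le r\le4.
\]

Consider an $r$-tuple of distinct states fixed by $A_w$, and follow $w$ from each of them. An inverse letter traverses a transition backwards. Let $\Gamma$ be the labelled multigraph formed by the states and transitions that are used, and let it have $v$ vertices and $e$ edges. Since $w$ is cyclically reduced, these closed walks never backtrack, even at their base points. So every vertex has degree at least $2$, and $e\ge v$.

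Suppose that $e=v$. Then $\Gamma$ is a disjoint union of cycles. Each walk winds around its cycle exactly once, because $w$ is not a proper power. Two walks cannot share a cycle. If they did so in the same direction, then $w$ would equal a nontrivial rotation of itself and would be a proper power. If they did so in opposite directions, then $w$ would be conjugate to $w^{-1}$, which is impossible for a nontrivial element of a free group. Hence $e=v$ exactly when the walks are $r$ disjoint simple cycles of length $\ell$.

Let $\ell_a$ be the number of occurrences of $a^{\pm1}$ in $w$. The expected number of tuples with $e=v$ is
\[
\frac{(N)_{r\ell}}{\prod_a(N)_{r\ell_a}}=1+O(\ell^2/N).
\]

It remains to count the tuples with $e>v$. Fix a tuple, regard its states as seen, and reveal the $r$ walks one step at a time. Call a step a \emph{coincidence} if it reveals a new transition and ends at a state that was already seen. Given the past, each of the $r\ell$ steps is a coincidence with probability at most $(r\ell+r)/(N-r\ell)$. The number of coincidences is $e-(v-r)$, which is at least $r+1$ when $e>v$. This has probability $O((\ell^2/N)^{r+1})$. Summing over at most $N^r$ tuples gives $O(\ell^{10}/N)$.
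\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degenerate}]
Let $p_t(g)$ be the probability that a uniform word of length $t$ represents $g$. By Kesten's theorem~\cite{Kes59}, the simple random walk on the free group of rank $k$ has norm $\rho=\sqrt{2k-1}/k$ on $\ell^2$. Thus $\|p_t\|_\infty\le\|p_t\|_2\le\rho^t$. For $k\ge2$ we have $\rho\le k^{-1/5}$.

A degenerate word has reduced form $gv^dg^{-1}$, written without cancellation, where $2\le d\le m$. For the identity, take $g=v=1$ and $d=2$. The walk of the word in the Cayley tree visits $g$, $gv$, $gv^2$ and $gv^d$ in this order. So the word splits into five consecutive, possibly empty, pieces that represent $g,v,v,v^{d-2},g^{-1}$.

Fix $d$ and the lengths $t_1,\dots,t_5$ of the pieces. By the Cauchy--Schwarz inequality, such a splitting has probability at most
\[
\Big(\sum_gp_{t_1}(g)p_{t_5}(g^{-1})\Big)\Big(\sum_vp_{t_2}(v)p_{t_3}(v)p_{t_4}(v^{d-2})\Big)\le\rho^{t_1+t_5}\rho^{t_2+t_3+t_4}=\rho^m.
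\]
There are at most $(m+1)^5$ choices of $d$ and the lengths.
\end{proof}

\section{Upper bounds on query complexity}

\subsection{Exact learners (Proof of Theorem~\ref{thm:upper})}

For $u\in\Sigma^T$, let $u^{t\to a}$ be the word $u$ with its $t$-th letter replaced by $a$. All three learners use the following identity. It is the telescoping that also underlies Kilian's randomization of permutation branching programs~\cite{Kil88}.

\begin{lemma}\label{lem:telescope}
Let $A$ be a permutation automaton and let $u\in\Sigma^T$. Put $g=A_u$ and $g_{t,a}=A_{u^{t\to a}}$. Then, for every $w\in\Sigma^T$,
\begin{equation}\label{eq:telescope}
A_w=g\,(g^{-1}g_{T,w_T})\cdots(g^{-1}g_{1,w_1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $P_t=A_{u_t}\cdots A_{u_1}$, so that $P_0=I$ and $P_T=g$. Then $g^{-1}g_{t,a}=P_t^{-1}A_aP_{t-1}$, and the product telescopes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
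For~(a), fix any $u$. The indicator of a single triple $(w,x,y)$ has true value $1/(Nk^T)$ if $A_w(x)=y$, and $0$ otherwise. So $N^2$ queries of tolerance $1/(3Nk^T)$ determine $A_w$ for any chosen word $w$. Do this for $u$ and for all the words $u^{t\to a}$, and predict by~\eqref{eq:telescope}.

For~(b) and~(c), fix $J\subseteq\Sigma$ with $|J|=j$. Consider the $kT+1$ \emph{domains}
\[
J^T\qquad\text{and}\qquad\{u^{t\to a}:u\in J^T\}\quad(t\in[T],\ a\in\Sigma).
\]
Each domain $D$ has density $p\ge(j/k)^T/k$ in $\Sigma^T$ and involves at most $j+1$ letters. A \emph{candidate} for $D$ assigns a permutation to each of these letters. There are at most $n_j$ candidates, and the restriction of $A$ is one of them. For two candidates, put
\[
d(B,B')=\Prob_{w\in D,\,x}[B_w(x)\ne B'_w(x)].
\]
Let $\delta=1/(6kTN)$, so that $\tau_j\le p\delta/3$.

It suffices to find, for each domain, a candidate $B$ with $d(B,A)\le\delta$. Indeed, such a candidate has $B_w=A_w$ for all but an $N\delta$ fraction of the words $w\in D$. For uniform $u\in J^T$, each word $u^{t\to a}$ is uniform in its domain. So the candidates supply the correct $g$ and all the correct $g_{t,a}$ for at least a fraction $1-(kT+1)N\delta\ge2/3$ of the words $u$. A majority vote of~\eqref{eq:telescope} over $u\in J^T$ is then an exact hypothesis.

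Fix a domain. For each candidate $B$, define the query
\[
\phi_B(w,x,y)=\one[w\in D\text{ and }y\ne B_w(x)].
\]
Its true value is $p\cdot d(B,A)$. For~(b), ask all these queries and select the candidate $B$ with the smallest answer. One of the true values is $0$, so $p\cdot d(B,A)\le2\tau_j<p\delta$.

For~(c), consider the query $\phi=n_j^{-1}\sum_B\xi_B\phi_B$ with independent uniform signs $\xi_B$. Let $B'$ and $B''$ be candidates with $d(B',B'')>\delta$. The values of $\phi$ under the targets $B'$ and $B''$ differ by
\[
\frac p{n_j}\sum_B\xi_B\big(d(B,B')-d(B,B'')\big).
\]
In this sum, the coefficient of $\xi_{B'}$ has modulus greater than $\delta$. Conditioning on the other signs shows that the difference exceeds $p\delta/n_j$ in modulus with probability at least $1/2$. By a union bound over pairs, there is a fixed list of $\lceil2\log_2n_j\rceil$ such queries that separates every such pair by more than $p\delta/n_j$.

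Ask this list with tolerance $\tau_j/n_j$, and select any candidate that is consistent with all the answers. Its values differ from the true ones by at most $2\tau_j/n_j<p\delta/n_j$. Hence it is within distance $\delta$ of $A$.
\end{proof}

\subsection{The optimal exponent (Proof of Theorem~\ref{thm:exponent})}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Put $L=N\ln N$ and $b=k\min\{1,L/T\}$, so that $\Lambda=T\ln(1+b)$. Let $j=\lceil\Lambda/L\rceil$. Since $\Lambda\le Tb\le kL$, we have $1\le j\le k$. We use the elementary inequalities
\[
\sqrt{1+b}\le\frac b{\ln(1+b)}\le1+b.
\]

\emph{Lower bound.} We first show that $T\ln(2k/j)\ge\Lambda/2$. If $j=1$, this follows from $2k\ge1+b$. If $j\ge2$, then $j\le2\Lambda/L$, and so
\[
\frac{2k}j\ge\frac{kL}\Lambda\ge\frac b{\ln(1+b)}\ge\sqrt{1+b}.
\]
Hence $(j/2k)^{cT}\le e^{-c\Lambda/2}$. Also $N^{-cjN}=e^{-cjL}\le e^{-c\Lambda}$.

Suppose that $1\le Q\le e^{c\Lambda/4}/(10N)$. Apply Theorem~\ref{thm:lower} with $q=Q$ and $\tau=1/(2Q)$. Its hypothesis holds because $\tau^2\ge25N^2e^{-c\Lambda/2}$, and its oracle is also valid for tolerance $1/Q$. The accuracy is at most $1/N+1/2<0.9$, except with probability at most
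\[
N^{-1/2}+32Q^3Ne^{-c\Lambda}<1/2.
\]
Thus $\SQ(N,k,T)>Q$.

\emph{Upper bound.} If $T\le L$, then $k^T\le e^\Lambda$, and Theorem~\ref{thm:upper}(a) gives the bound.

Suppose that $T>L$. The function $T\mapsto T\ln(1+kL/T)$ is increasing, so $\Lambda\ge L\ln(1+k)>L$. Hence $jL\le2\Lambda$, and $n_j\le e^{2jL}\le e^{4\Lambda}$. Moreover,
\[
\frac kj\le\frac{kL}\Lambda=\frac b{\ln(1+b)}\le1+b,
\]
so $(k/j)^T\le e^\Lambda$. Theorem~\ref{thm:upper}(b) now gives the bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boundary}]
If $k^T\le\poly(N)$, query the indicator of every triple $(w,x,y)$ with tolerance $1/(3Nk^T)$. This learns any semiautomaton exactly.

Conversely, a worst-case learner for semiautomata also learns random permutation automata. By Theorem~\ref{thm:exponent}, polynomial resources force $\Lambda=O(\ln N)$. We saw above that $\Lambda>N\ln N$ whenever $T>N\ln N$. Therefore $T\le N\ln N$ for large $N$, and $k^T\le e^\Lambda\le\poly(N)$.
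\end{proof}

\begin{thebibliography}{99}

\bibitem{AC15} D.~Angluin and D.~Chen. Learning a random DFA from uniform strings and state information. In \emph{ALT}, 2015.

\bibitem{AEKR10} D.~Angluin, D.~Eisenstat, L.~Kontorovich and L.~Reyzin. Lower bounds on learning random structures with statistical queries. In \emph{ALT}, 2010.

\bibitem{BFJKMR94} A.~Blum, M.~Furst, J.~Jackson, M.~Kearns, Y.~Mansour and S.~Rudich. Weakly learning DNF and characterizing statistical query learning using Fourier analysis. In \emph{STOC}, 1994.

\bibitem{BS87} A.~Broder and E.~Shamir. On the second eigenvalue of random regular graphs. In \emph{FOCS}, 1987.

\bibitem{CGTV24} C.-F.~Chen, J.~Garza-Vargas, J.~A.~Tropp and R.~van Handel. A new approach to strong convergence. arXiv:2405.16026.

\bibitem{Che26} Y.~Cheng. Polynomial-time learning of random automata from one label per word. arXiv:2611.32959, 2026.

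\bibitem{FGRVX17} V.~Feldman, E.~Grigorescu, L.~Reyzin, S.~Vempala and Y.~Xiao. Statistical algorithms and a lower bound for detecting planted cliques. \emph{J. ACM} 64, 2017.

\bibitem{FR17} B.~Fish and L.~Reyzin. Open problem: Meeting times for learning random automata. In \emph{COLT}, 2017.

\bibitem{Fri03} J.~Friedman. Relative expanders or weakly relatively Ramanujan graphs. \emph{Duke Math. J.} 118, 2003.

\bibitem{FJRST98} J.~Friedman, A.~Joux, Y.~Roichman, J.~Stern and J.-P.~Tillich. The action of a few permutations on $r$-tuples is quickly transitive. \emph{Random Structures Algorithms} 12, 1998.

\bibitem{GFNL25} G.~Giapitzakis, K.~Fountoulakis, E.~Nichani and J.~D.~Lee. On the statistical query complexity of learning semiautomata: a random walk approach. arXiv:2510.04115, 2025.

\bibitem{HH09} M.~B.~Hastings and A.~W.~Harrow. Classical and quantum tensor product expanders. \emph{Quantum Inf. Comput.} 9, 2009.

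\bibitem{Kea98} M.~Kearns. Efficient noise-tolerant learning from statistical queries. \emph{J. ACM} 45, 1998.

\bibitem{Kes59} H.~Kesten. Symmetric random walks on groups. \emph{Trans. Amer. Math. Soc.} 92, 1959.

\bibitem{Kil88} J.~Kilian. Founding cryptography on oblivious transfer. In \emph{STOC}, 1988.

\bibitem{Nic94} A.~Nica. On the number of cycles of given length of a free word in several random permutations. \emph{Random Structures Algorithms} 5, 1994.

\bibitem{Pea66} C.~Pearcy. An elementary proof of the power inequality for the numerical radius. \emph{Michigan Math. J.} 13, 1966.

\bibitem{Pis14} G.~Pisier. Quantum expanders and geometry of operator spaces. \emph{J. Eur. Math. Soc.} 16, 2014. arXiv:1209.2059.

\bibitem{Szo09} B.~Sz\"or\'enyi. Characterizing statistical query learning: simplified notions and proofs. In \emph{ALT}, 2009.

\bibitem{Tro12} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.

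\bibitem{WNB25} Z.~Wang, E.~Nichani, A.~Bietti, A.~Damian, D.~Hsu, J.~D.~Lee and D.~Wu. Learning compositional functions with transformers from easy-to-hard data. arXiv:2505.23683, 2025.

\end{thebibliography}

\end{document}
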